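\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\h}{\mf{h}}
\newcommand{\g}{\mf{g}}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\git}{/\!\!/}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\wS}{\widetilde{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Counting resolutions of compound symplectic singularities}
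\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $\Gamma \subset \mathrm{Sp}(V)$, Bellamy expressed the number of $\Q$-factorial terminalizations of $V/\Gamma$ through the Orlik--Solomon algebra of a hyperplane arrangement. We prove the same formula for every variety that is locally the total space of a flat deformation of a symplectic singularity. The deformations need not be Poisson. This class contains all symplectic varieties and all compound Du Val singularities, and we show that it contains $V \git \Gamma$ for every connected reductive group $\Gamma \subset \mathrm{Sp}(V)$. We also give an equivariant form of the formula, and use it to count terminalizations up to isomorphism of abstract varieties.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{crepant partial resolution} of a normal Gorenstein variety $X$ we mean a projective, birational, crepant morphism $\rho : Y \to X$ with $Y$ normal. We call it a \emph{terminalization} if $Y$ is $\Q$-factorial and terminal. Unless we say otherwise, terminalizations are counted up to isomorphism over $X$. Bellamy \cite[Theorem 1.1]{Bel} proved that, for a finite group $\Gamma \subset \mathrm{Sp}(V)$, the quotient $V/\Gamma$ has exactly
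\begin{equation}\label{eq:count}
\frac{1}{|W|} \dim_{\C} H^*(\mf{c} \smallsetminus \mc{D}; \C)
\end{equation}
terminalizations. Here $\mf{c}$ is the base of the Calogero--Moser deformation, $\mc{D}$ is its discriminant and $W$ is Namikawa's Weyl group. The purpose of this article is to show that the formula requires neither a finite group, nor a $\Cs$-action, nor a symplectic form on $X$.

We say that a variety $X$ has \emph{compound symplectic singularities} if every closed point $x$ has an \'etale neighbourhood $U$ with a flat morphism $f : U \to \C^m$, sending $x$ to $0$, whose scheme-theoretic fibre $X_0 = f^{-1}(0)$ is a symplectic variety in the sense of Beauville \cite{Bea}. The integer $m \ge 0$ may depend on $x$, and no Poisson structure on $U$ is assumed. Symplectic varieties are the case $m = 0$, and compound Du Val singularities are the case $\dim X_0 = 2$.

For such an $X$, let $\mf{c} = N^1(Y/X) \otimes \C$, where $Y$ is any terminalization. The singularities of $X$ in codimension two define a finite reflection group $W$ acting on $\mf{c}$. The discriminants of the universal Poisson deformations of the fibres $X_0$ define a subset $\mc{D} \subset \mf{c}$, as explained in section \ref{sec:compare}. For $X = V/\Gamma$ these are the objects appearing in (\ref{eq:count}).

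\begin{thm}\label{thm:count}
Let $X$ be a variety with compound symplectic singularities. Then $\mc{D}$ is a finite, $W$-stable union of rational hyperplanes. Its real chambers are the $W$-translates of the ample cones of the terminalizations of $X$, and the number of terminalizations is given by (\ref{eq:count}).
\end{thm}

For linear quotients, it is natural to ask whether ``finite'' can be replaced by ``reductive'' in Bellamy's theorem. This is true for connected groups, but some condition on the component group is needed.

\begin{thm}\label{thm:reductive}
Let $\Gamma \subset \mathrm{Sp}(V)$ be a reductive group that acts trivially on the Poisson centre of $\C[V]^{\Gamma^{\circ}}$; for instance, any finite or any connected reductive group. Then $V \git \Gamma$ has compound symplectic singularities, so its terminalizations are counted by (\ref{eq:count}).

On the other hand, there is a reductive group $\Gamma \subset \mathrm{Sp}_8(\C)$, with Gorenstein canonical quotient, for which the ample cones of the terminalizations are not chambers of any hyperplane arrangement.
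\end{thm}

Two terminalizations that differ over $X$ may still be isomorphic as varieties. Our next result counts them in this sense as well. Automorphisms of $X$ act on $\mf{c}$ and normalize $W$. We write $W^G$ for the centralizer in $W$ of a group $G$ of automorphisms.

\begin{thm}\label{thm:abstract}
Let $X$ have compound symplectic singularities. Then the image $A$ of $\mathrm{Aut}(X)$ in $GL(\mf{c})$ is finite, and the following hold.
\begin{enumerate}
\item A group $G \subset \mathrm{Aut}(X)$ lifts to exactly $|W^G|^{-1} \dim H^*(\mf{c}^G \smallsetminus \mc{D};\C)$ terminalizations.
\item If $X$ is affine, then the number of terminalizations up to isomorphism of varieties is
$$
\frac{1}{|A|} \sum_{\sigma \in A} \frac{\dim H^*(\mf{c}^{\sigma} \smallsetminus \mc{D};\C)}{|W^{\sigma}|}.
$$
\item Let $X = V/\Gamma$ with $\Gamma \subset \mathrm{Sp}(V)$ finite. Then $\mf{c}$ has a basis indexed by the conjugacy classes of symplectic reflections, and $A$ is the group of permutations of this basis induced by $N_{GL(V)}(\Gamma)$. Biholomorphic terminalizations of $X$ are isomorphic as varieties.
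\end{enumerate}
\end{thm}

For wreath products this gives a closed formula. Let $G \subset SL_2(\C)$ be a non-trivial finite group, with Weyl group $W_G$ and Coxeter number $h$, and let $A_G$ be the automorphism group of its Dynkin diagram. For $\sigma \in A_G$, let $d_1^{\sigma}, d_2^{\sigma}, \dots$ be the degrees of the folded Weyl group $W_G^{\sigma}$. Put $h_1 = (n-1)h$, and $h_{\sigma} = 2\lceil (n-1)h/2 \rceil$ for $\sigma \neq 1$.

\begin{prop}\label{prop:wreath}
Let $n \ge 2$ and $(G,n) \neq (\Z_2,2)$. Up to isomorphism of varieties, the number of projective symplectic resolutions of $\mathrm{Sym}^n(\C^2/G)$ is
$$
\frac{1}{|A_G|} \sum_{\sigma \in A_G} \prod_i \frac{h_{\sigma} + d_i^{\sigma}}{d_i^{\sigma}}.
$$
For $(G,n) = (\Z_2,2)$ it is one.
\end{prop}

The product for $\sigma = 1$ is the number found in \cite[Proposition 1.2]{Bel}. We also show that the two resolutions of $\C^4/G_4$ are isomorphic varieties, and that the $81$ resolutions for $Q_8 \times_{\Z_2} D_8$ form seven isomorphism classes. As an example with $\Gamma$ infinite, we find that the octahedral and icosahedral quotients of $\C^3$ have $30$ and $84$ terminalizations.

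\subsection{Comparison with the special fibre}\label{sec:compare}

Fix $x \in X$ and a symplectic fibre $X_0$ through $x$. Xu and Zhuang \cite{XZ} have proved Kaledin's conjecture that every symplectic singularity is formally isomorphic to a conical symplectic variety at its vertex. By Artin approximation \cite{Ar}, the analytic germ $(X_0,x)$ is therefore the germ of such a cone $C$. Namikawa's theory attaches to $C$ a space $\mf{c}_C$, a Weyl group $W_C$ and a discriminant $\mc{D}_C \subset \mf{c}_C$, which is a hyperplane arrangement. Faces of real arrangements will always be relatively open. Let $\rho_k : Y_k \to X$, for $k \in K$, be the terminalizations of $X$. Theorem \ref{thm:count} rests on the following comparison.

\begin{thm}\label{thm:main}
Restriction to the special fibre defines linear maps $r_k : \mf{c}_{\R} \to \mf{c}_{C,\R}$, defined over $\Q$, with the following properties.
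\begin{enumerate}
\item The set of classes that are ample on $\rho_k^{-1}(x)$ is the preimage under $r_k$ of a face of $\mc{D}_C$.
\item For all $k,l \in K$ and $w \in W$, there exists $w' \in W_C$ such that $r_l \circ w = w' \circ r_k$.
\end{enumerate}
\end{thm}

Let $\mc{A}_x$ be the set of preimages $r_k^{-1}(H)$, where $H$ runs over the hyperplanes of $\mc{D}_C$ that do not contain the image of $r_k$. By (2), the arrangement $\mc{A}_x$ is independent of $k$ and is $W$-stable. We define
\begin{equation}\label{eq:D}
\mc{D} = \bigcup_{x \in X} \ \bigcup_{H \in \mc{A}_x} H_{\C}.
\end{equation}
Theorem \ref{thm:count} shows that $\mc{D}$ does not depend on the fibres chosen.

Two extreme cases of this picture were known. For conical symplectic varieties the description of the chambers is Namikawa's theorem \cite{Na3}, which we use. For three-dimensional compound Du Val singularities, the description of minimal models through a restricted Coxeter arrangement is due to Pinkham \cite{Pi} and Wemyss \cite{We}, and it is the model for Theorem \ref{thm:main}. Kaplan and Schedler \cite{KS} classify crepant resolutions by gluing, for varieties that are locally products along strata. When $m = 0$ at every point, Theorem \ref{thm:count} follows fairly directly from \cite{Na3} and \cite{XZ}. The new point is that the chamber structure survives arbitrary flat deformations, in every dimension. Our results reduce the description of $\mc{D}$ to the case of cones. They do not list the hyperplanes of $\mc{D}_C$; for computations of these when $C = V/\Gamma$, see \cite{BC,BST}.

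\subsection{Outline of paper}

The group $W$ is constructed in section \ref{sec:weyl}, and Theorem \ref{thm:main} is proved in section \ref{sec:special}. Section \ref{sec:reductive} treats reductive quotients. In section \ref{sec:counting} we deduce Theorems \ref{thm:count} and \ref{thm:abstract}, and work out the examples.

\begin{remark}
Varieties are irreducible and quasi-projective over $\C$. Cohomology is taken in the analytic topology. Ample and nef cones are relative to the base.
\end{remark}

\section{The Weyl group}\label{sec:weyl}

In this section we construct $W$, and show that the nef cones of the terminalizations fill out one of its chambers.

\subsection{}\label{sec:mmp} Let $X$ have compound symplectic singularities. A symplectic variety is Gorenstein with rational singularities, and these properties pass to the total space of a flat deformation over a smooth base \cite[Theorem 5.42]{KM}. Hence $X$ is normal, Gorenstein and canonical.

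We use the following standard consequences of \cite{BCHM} and of the cone and base point free theorems. The set $K$ is finite and non-empty. The $Y_k$ are isomorphic in codimension one, and they are isomorphic to $X$ over $X^{\reg}$. A $\Q$-divisor on $Y_k$ that is numerically trivial over $X$ is pulled back from $X$, so the spaces $N^1(Y_k/X)_{\R}$ are all identified with $\mf{c}_{\R}$. The cones $\Amp(Y_k)$ are pairwise disjoint, and each is cut out by finitely many curves. Nef $\Q$-divisors are semi-ample. Finally, for any $\Q$-divisor on $Y_k$ there is a terminating minimal model program over $X$.

We will need the following facts about cones. They are due to Namikawa \cite{Na2,Na3} and Losev, and are collected in \cite[Section 2.2]{Lo2}.

\begin{thm}\label{thm:cone}
Let $C$ be a conical symplectic variety, with vertex $o$, and let $\wC \to C$ be a terminalization.
\begin{enumerate}
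\item The $\Cs$-action lifts to $\wC$, the map $\wC \to C$ is semi-small, and $\wC$ is Cohen--Macaulay with singular locus of codimension at least four.
\item The first Chern class identifies $\mf{c}_{C,\Q} = \Pic(\wC) \otimes \Q$ with $H^2(\wC^{\reg};\Q)$.
\item Let $\mc{D}_C \subset \mf{c}_C$ be the locus over which the fibres of the universal Poisson deformation of $\wC$ are not affine. It is a finite union of rational hyperplanes. Its real chambers are the $W_C$-translates of the ample cones of the terminalizations of $C$.
\end{enumerate}
\end{thm}

\subsection{} Fix $x$, $f : U \to \C^m$, $X_0$ and $C$ as in the introduction. We shrink $U$ around $x$ whenever necessary. Embed $C$ in an affine space by homogeneous functions, and let $\Omega$ be its intersection with a small open ball about $o$. We identify $\Omega$ with a neighbourhood of $x$ in $X_0$. A subscript $\Omega$ denotes the preimage of $\Omega$.

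\begin{lem}\label{lem:fibre}
Let $\rho : Y \to X$ be a crepant partial resolution and $Z = Y \times_X X_0$. Then $Y \times_X U$ is flat over $\C^m$ along $Z$, and $Z \to X_0$ is a crepant partial resolution. The bimeromorphic map $Z_{\Omega} \dashrightarrow \wC_{\Omega}$ contracts no divisor.
\end{lem}

\begin{proof}
Each of the varieties $\{ f_1 = \dots = f_i = 0 \}$ is a flat deformation of $X_0$, so is Gorenstein and canonical. By induction we may assume that $m = 1$, and we write $Y$ for $Y \times_X U$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(U,X_0)$ is plt. A $\rho$-exceptional divisor $E$ has discrepancy $-\mathrm{mult}_E(\rho^* X_0)$ for this pair. This is a non-positive integer greater than $-1$, hence zero. Thus the Cartier divisor $Z = \rho^* X_0$ is the strict transform of $X_0$. The pair $(Y,Z)$ is the crepant pull-back of $(U,X_0)$, so it is plt, and $Z$ is normal by \cite[Proposition 5.51]{KM}. By adjunction, $Z \to X_0$ is crepant. Flatness holds because $f$ is a non-zero-divisor on $Y$.

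For the last statement, every divisor on $Z_{\Omega}$ has discrepancy zero over $\Omega$. Since $\wC$ is terminal, such a divisor cannot be exceptional over $\wC_{\Omega}$.
\end{proof}

\begin{lem}\label{lem:centres}
The image in $X$ of every exceptional divisor $E$ of $\rho$ has codimension two.
\end{lem}

\begin{proof}
Choose $x \in \rho(E)$ and work over $U$. The set $E \cap Z$ meets $\rho^{-1}(x)$, and its components have dimension at least $\dim E - m = \dim Z - 1$. It lies over $\Sing X_0$, because $U$ is smooth along $X_0^{\reg}$. So it contains an exceptional divisor of $Z_{\Omega} \to \Omega$. By Lemma \ref{lem:fibre} and Theorem \ref{thm:cone} (1), the image of this divisor has codimension two in $\Omega$. Over a general point of that image, the fibre of $\rho$ is one-dimensional. Hence $E \to \rho(E)$ has a non-empty fibre of dimension at most one, and $\dim \rho(E) \ge \dim E - 1$.
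\end{proof}

\subsection{}\label{sec:defW} By \cite[Corollary 1.14]{Re}, there is a closed set $X' \subset \Sing X$, of codimension at least three in $X$, such that at each point of $\Sing X \smallsetminus X'$ the variety $X$ is analytically the product of a Du Val singularity and a polydisc. Enlarging $X'$, we may assume that, over these points, every $Y_k$ is the product of the minimal resolution and the polydisc. In particular, the $Y_k$ agree over $X \smallsetminus X'$.

Let $\mc{B}$ be the set of components of $\Sing X$ of codimension two. For $B \in \mc{B}$, let $\wS_B$ be the minimal resolution of a transverse slice to $B$. The space $\h_B = H^2(\wS_B;\R)$ carries a simply laced root system, whose simple roots are the classes of the exceptional curves. Monodromy along $B \smallsetminus X'$ defines a group $\Xi_B$ of diagram automorphisms. The exceptional divisors $E$ over $B$ correspond to the $\Xi_B$-orbits of curves, and $E$ restricts to the sum of the curves in its orbit. These curves all have the same numerical class $\ell_E$. Either they are disjoint and $E \cdot \ell_E = -2$, or they form a chain of type $A_2$ and $E \cdot \ell_E = -1$.

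Let $\mf{a}_B \subset \mf{c}_{\R}$ be the span of the divisors over $B$. The restriction map $\mf{c}_{\R} \to \h_B$ takes values in $\h_B^{\Xi_B}$, maps $\mf{a}_B$ isomorphically onto this space, and kills $\mf{a}_{B'}$ for $B' \neq B$. Hence
\begin{equation}\label{eq:decomp}
\mf{c}_{\R} = \mf{c}_0 \oplus \bigoplus_{B \in \mc{B}} \mf{a}_B,
\end{equation}
where $\mf{c}_0$ is the common kernel of the restriction maps. Let $W_B$ be the centralizer of $\Xi_B$ in the Weyl group of $\h_B$. Following Namikawa's definition in the symplectic case \cite{Na2}, we put $W = \prod_B W_B$, acting trivially on $\mf{c}_0$. By the theory of folding \cite[\S 1]{St}, $W$ is generated by the reflections
$$
s_E(\lambda) = \lambda - 2 \, \frac{\lambda \cdot \ell_E}{E \cdot \ell_E} \, E,
$$
and the \emph{dominant} cone $\{ \lambda \mid \lambda \cdot \ell_E \ge 0 \text{ for all } E \}$ is a fundamental chamber. Moreover, two vectors of $\h_B^{\Xi_B}$ that are conjugate under the Weyl group of $\h_B$ are conjugate under $W_B$. Indeed, each is $W_B$-conjugate to a dominant vector, and the two dominant vectors must coincide.

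\begin{lem}\label{lem:dominant}
The dominant cone equals $\bigcup_{k} \Nef(Y_k)$.
\end{lem}

\begin{proof}
Nef classes are dominant. Conversely, let $\lambda$ be a rational dominant class and run a $\lambda$-minimal model program on a terminalization. Flops produce terminalizations. Suppose that the first step which is not a flop contracts a divisor $E$. Then $E$ is covered by $\lambda$-negative curves lying in fibres over $X$. By Lemma \ref{lem:centres}, a general such curve has class $\ell_E$, contradicting dominance. So $\lambda$ is nef on some $Y_k$. Since $K$ is finite, the lemma follows by taking closures.
\end{proof}

\section{Restriction to the special fibre}\label{sec:special}

In this section we prove Theorem \ref{thm:main}. We keep the notation $x$, $U$, $f$, $C$, $\Omega$, and write $Z_k$ for the part of $Y_k \times_X X_0$ lying over $\Omega$. The results of section \ref{sec:weyl} apply to $C$ as well as to $X$.

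\subsection{The maps $r_k$} The contracting action shows that the inclusions $\wC_{\Omega}^{\reg} \subset \wC^{\reg}$ and $\Omega^{\reg} \subset C^{\reg}$ are homotopy equivalences. In particular, $H^2(\wC_{\Omega}^{\reg};\Q) = \mf{c}_{C,\Q}$.

Let $p : T \to \wC_{\Omega}$ and $q : T \to Z_k$ be a common resolution. For a line bundle $L$ on $Y_k$, put $L^{\natural} = (p_* q^* L)^{\vee \vee}$, and let $r_k(L)$ be its first Chern class on $\wC_{\Omega}^{\reg}$. Outside a set of codimension two, $L^{\natural}$ is just the pull-back of $L$. So $r_k$ is additive, and does not depend on $T$ or on the choice of $\wC$. It vanishes on line bundles pulled back from $X$, since $\Omega$ is contractible. It therefore defines a linear map $r_k : \mf{c}_{\R} \to \mf{c}_{C,\R}$.

\begin{lem}\label{lem:algebraic}
If $L$ is sufficiently divisible, then $L^{\natural}$ is the restriction of an algebraic line bundle on $\wC$ of class $r_k(L)$.
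\end{lem}

\begin{proof}
The space $\Omega$ is Stein, and both $\Omega$ and $\wC$ have rational singularities, so $H^1(\wC_{\Omega},\mc{O}) = 0$. As $\wC$ is Cohen--Macaulay and its singular locus has codimension at least four, also $H^1(\wC_{\Omega}^{\reg},\mc{O}) = 0$. Thus a holomorphic line bundle on $\wC_{\Omega}^{\reg}$ is determined by its integral Chern class. By Theorem \ref{thm:cone} (2), a multiple of any such class comes from $\Pic(\wC)$. Finally, a reflexive sheaf is determined by its restriction to the smooth locus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $L$ be a sufficiently divisible ample line bundle on $Y_k$. Then $L|_{Z_k}$ is globally generated, so $L^{\natural}$ is globally generated outside codimension two. It has non-negative degree on a general curve of each family covering an exceptional divisor, so $r_k(L)$ is dominant. By Lemma \ref{lem:dominant}, we may choose $\wC$ so that $r_k(L)$ is nef. Let $F$ be the face of $\mc{D}_C$ containing $r_k(L)$. By Theorem \ref{thm:cone} (3), it is the relative interior of a face of $\Nef(\wC)$. It therefore defines a contraction $\wC \to C_F$ over $C$, and pull-back identifies the ample cone of $C_F$ with $F$.

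By the last statement of Lemma \ref{lem:fibre}, the sheaves $L^j|_{Z_k}$ and $(L^j)^{\natural}$ have the same direct image on $\Omega$, for all $j \ge 0$. Taking relative $\mathrm{Proj}$ and using Lemma \ref{lem:algebraic}, we obtain
\begin{equation}\label{eq:Z}
Z_k \simeq (C_F)_{\Omega}.
\end{equation}
In particular $\wC_{\Omega} \to Z_k$ is a morphism, and $r_k$ is given by pull-back along it.

Let $\lambda \in \mf{c}_{\R}$. Every curve contracted by $\wC \to C_F$ can be moved over $\Omega$ by $\Cs$, so $r_k(\lambda)$ vanishes on it. Thus $r_k(\lambda)$ comes from a class on $C_F$, which agrees numerically with $\lambda$ on the fibre over $o$. This fibre is $\rho_k^{-1}(x)$. Since ampleness is open on the base and $\Cs$ contracts $C$ to $o$, a class on $C_F$ is ample exactly when it is ample on this fibre. Hence $\lambda$ is ample on $\rho_k^{-1}(x)$ if and only if $r_k(\lambda) \in F$.
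\end{proof}

\subsection{Du Val slices}\label{sec:slices} To compare the maps $r_k$, we use the decomposition (\ref{eq:decomp}) of $\mf{c}_{C,\R}$, one summand at a time. Let $z \in \Omega$ be a general point of a component of $\Sing C$ of codimension two. Near $z$ we have $C \simeq S \times P$, with $S$ a Du Val singularity and $P$ a polydisc. Let $\wS$ be the minimal resolution of $S$, and let $W(S)$ be the Weyl group acting on $H^2(\wS;\R)$.

\begin{prop}\label{prop:slice}
For $\lambda \in \mf{c}_{\R}$, $k,l \in K$ and every exceptional divisor $E$ of $Y_k$, the restrictions to $\wS$ of $r_k(\lambda)$, $r_l(\lambda)$ and $r_k(s_E \lambda)$ lie in one $W(S)$-orbit.
\end{prop}

The proof uses the classical fact that two simultaneous resolutions differ by an element of the Weyl group, cf.\ \cite{BR,Pi}. We include a short argument for it.

\begin{proof}
By (\ref{eq:Z}), the space $Z_k$ is of the form $S_k \times P$ over a neighbourhood of $z$, where $S_k$ is obtained from $\wS$ by contracting some exceptional curves. Extend the coordinates on $P$ to functions on the germ $(U,z)$. Together with $f$, they define a flat map
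$$
g : (U,z) \to (\C^N,0), \qquad N = \dim X - 2,
$$
with special fibre $S$. By Lemma \ref{lem:fibre}, the map $g \circ \rho_k$ is flat, with special fibre $S_k$. Choose a Milnor representative $g : \mc{X} \to \mc{T}$. Its fibres $\mc{X}_t$ are compact with boundary, the boundaries form a smooth fibre bundle over $\mc{T}$, and the locus of singular points of the fibres is finite over $\mc{T}$. This locus contains $\Sing \mc{X}$.

We have $\dim X' < N$. By this finiteness and Sard's theorem, there is a proper analytic subset $\mc{T}' \subset \mc{T}$ such that, for $t \notin \mc{T}'$, the fibre $\mc{X}_t$ avoids $X'$, meets $\Sing \mc{X}$ transversally, and is smooth elsewhere. For such $t$, the fibre of every $Y_k$ is the minimal resolution of $\mc{X}_t$. Choose a map from a disc $(\Delta,0) \to (\mc{T},0)$ sending $\Delta \smallsetminus \{0\}$ into $\mc{T} \smallsetminus \mc{T}'$. Then $Y_k \times_{\mc{T}} \Delta$ is a flat family of surfaces, smooth except at the Du Val points of $S_k$.

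By Brieskorn's theorem \cite[Theorem 4.28]{KM}, after a finite base change of $\Delta$ these points can be resolved simultaneously, for all $k \in K$ at once. We obtain smooth families $\mc{S}_k \to \Delta$, mapping to $Y_k$, with special fibre $\wS$. They agree with one another over $\Delta \smallsetminus \{0\}$, and also near the boundaries of the fibres. Let $M$ be their common fibre over a chosen point of $\Delta \smallsetminus \{0\}$. By Ehresmann's theorem, the restriction maps from $H^2(\mc{S}_k;\Z)$ to the two fibres are isomorphisms. They define an isometry $\theta_k : H^2(M;\Z) \to H^2(\wS;\Z)$. Pulling $\lambda$ back to $\mc{S}_k$, we see that
\begin{equation}\label{eq:theta}
r_k(\lambda)|_{\wS} = \theta_k(\lambda|_M).
\end{equation}
The class $\lambda|_M$ does not depend on $k$, since the $Y_k$ agree over $X \smallsetminus X'$.

The group $H^2(\wS;\Z)$ is the weight lattice, and restriction to the boundary identifies $H^2(\partial S;\Z)$ with its quotient by the root lattice. Since $\mc{S}_k$ and $\mc{S}_l$ have the same boundary bundle, the isometry $\theta_l \theta_k^{-1}$ acts trivially on this quotient. The isometry group of the lattice is the semi-direct product of $W(S)$ and the group of diagram automorphisms. The first factor acts trivially on the quotient. The second acts faithfully, because it permutes the minuscule weights faithfully. Hence $\theta_l \theta_k^{-1} \in W(S)$, which proves the claim for $r_l(\lambda)$.

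Suppose that $E \cdot \ell_E = -2$. By transversality, $E|_M$ is a possibly empty sum of disjoint $(-2)$-curves, each of class $\ell_E$. So $(s_E \lambda)|_M$ is the image of $\lambda|_M$ under the product of the reflections in these curves. If $E \cdot \ell_E = -1$, then $E|_M$ is a sum of disjoint chains $D_i + D_i'$ of type $A_2$, and the same holds for the reflections in the classes $D_i + D_i'$. In both cases we reflect in integral compactly supported classes of square $-2$, which $\theta_k$ takes to roots. By (\ref{eq:theta}), this proves the claim for $r_k(s_E \lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
The variety $U$ is smooth along $\Omega^{\reg}$, and all the $\rho_k$ are isomorphisms there. Hence $r_k(\lambda)$, $r_l(\lambda)$ and $r_k(s_E \lambda)$ have the same image in $H^2(C^{\reg};\R)$. The kernel of $H^2(\wC^{\reg};\R) \to H^2(C^{\reg};\R)$ is spanned by the exceptional divisors. So the three classes have the same first component in the decomposition (\ref{eq:decomp}) of $\mf{c}_{C,\R}$. By Proposition \ref{prop:slice}, and the remark on folding in section \ref{sec:defW}, their other components are conjugate under the corresponding factors of $W_C$.

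Since the $s_E$ generate $W$, it follows that $r_l(w \lambda) \in W_C \cdot r_k(\lambda)$ for every $\lambda$. Thus $\mf{c}_{\R}$ is the union of the finitely many subspaces $\ker (r_l \circ w - w' \circ r_k)$, for $w' \in W_C$. One of them must be the whole space.
\end{proof}

\section{Reductive quotients}\label{sec:reductive}

In this section we prove Theorem \ref{thm:reductive}.

\subsection{} Let $G \subset \mathrm{Sp}(V)$ be connected and reductive, with moment map $\mu : V \to \g^*$ and quotient map $\pi : V \to X = V \git G$. The following is due to Knop \cite{Kn} and, for the statement on fibres, to Losev \cite[Section 1.2]{Lo1}.

\begin{thm}\label{thm:knop}
The Poisson centre of $\C[V]^G$ is a graded polynomial ring, finite over $\mu^* \C[\g^*]^G$. The resulting morphism $f : X \to \C^m$ is flat, and its fibres $X_b$ are irreducible normal schemes.
\end{thm}

\begin{prop}\label{prop:fibres}
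Every fibre $X_b$ is a symplectic variety.
\end{prop}

\begin{proof}
Each $X_b$ is a connected component of the reduced Hamiltonian reduction of $V \times \Phi$, where $\Phi$ is a fibre of $\g^* \to \g^* \git G$. Since $\Phi$ is a finite union of coadjoint orbits, this reduction has finitely many symplectic leaves \cite[Section 2]{KS}. The Poisson structure on $X_b^{\reg}$ is therefore non-degenerate outside codimension two, and hence everywhere. Let $\omega_b$ be the corresponding symplectic form.

We first show that $\omega_0$ extends to a resolution of $X_0$, adapting Beauville's argument for finite groups. Let $R$ be the coordinate ring of $\pi^{-1}(X_0)$, and let $I \subset R$ be the sum of all $G$-stable ideals without non-zero invariants. By complete reducibility, $I$ is the largest such ideal. As $R^G$ is a domain, some minimal prime over $I$ meets $R^G$ trivially. That prime is $G$-stable, so equals $I$. Thus $I$ defines an irreducible variety $Z$, with $Z \git G = X_0$, and no proper closed $G$-stable subset of $Z$ dominates $X_0$. Apply this to the union of the orbits of non-maximal dimension. We find that all orbits in a general fibre of $Z \to X_0$ are closed, so that such a fibre is a single orbit.

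For $a \in \C[V]^G$, the Hamiltonian vector field $\xi_a$ induces a $G$-equivariant derivation of $R$. Then $I + \xi_a(I)$ is a $G$-stable ideal without invariants, so $\xi_a$ is tangent to $Z$. The $\xi_a$ span the tangent spaces of $X_0^{\reg}$. Hence, at a general point, the tangent space of $Z$ is spanned by the $\xi_a$ and the tangent space of the orbit.

The closure of $\mu(Z)$ is the closure of a nilpotent orbit $O$. Let $\omega_O$ be the Kirillov--Kostant form, with its sign chosen so that the rational form
$$
\beta = \omega_V|_Z - \mu^* \omega_O
$$
has zero contraction with vectors tangent to the orbits. Since $d\mu(\xi_a) = 0$, the forms $\beta$ and $\pi^* \omega_0$ also have the same contraction with each $\xi_a$. Therefore $\beta = \pi^* \omega_0$.

Let $\widetilde{X}_0 \to X_0$ be a resolution, and let $Z' \subset Z \times_{X_0} \widetilde{X}_0$ be the component birational to $Z$. It is closed and $G$-stable. The projection from the fibre product to $\widetilde{X}_0$ is a good quotient, so $Z'$ maps onto $\widetilde{X}_0$. Choose a resolution $\widetilde{Z} \to Z'$ on which $\mu$ lifts to a morphism to a resolution of $\overline{O}$. The form $\omega_O$ is regular on the latter \cite{Pa}, so $\beta$ is regular on $\widetilde{Z}$. Every prime divisor of $\widetilde{X}_0$ is dominated by a prime divisor of $\widetilde{Z}$. At a general point of that divisor the map has the local form $(u_1, u_2, \dots) \mapsto (u_1^e, u_2, \dots, u_d)$, and pull-back along such a map does not remove a pole. Hence $\omega_0$ is regular on $\widetilde{X}_0$, and $X_0$ is symplectic.

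In particular $X_0$ has rational Gorenstein singularities. This is an open condition on the fibres of a flat morphism, so by the $\Cs$-action it holds for every $X_b$. A variety with rational Gorenstein singularities and a symplectic form on its smooth locus is symplectic \cite{Na1}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:reductive}} Apply the above to $G = \Gamma^{\circ}$. By hypothesis, $f$ descends to $V \git \Gamma$. It remains flat, since $\C[V]^{\Gamma}$ is a direct summand of $\C[V]^G$. Its fibres are the quotients of the $X_b$ by the finite group $\Gamma/G$, which acts by Poisson automorphisms. They are symplectic by Proposition \ref{prop:fibres} and \cite[Proposition 2.4]{Bea}. This proves the first statement.

For the second, let $N$ be the normalizer of the diagonal torus in $SL_2(\C)$. Let $\Gamma \subset N^4$ consist of the elements with an even number of non-diagonal components. Then $\C^8 \git \Gamma$ is the quotient of $\C^4$ by the even sign changes. This is the Gorenstein toric variety whose polytope is a tetrahedron, with lattice points at the vertices and at the midpoints of the edges. Cutting off the four corners leaves an octahedron, and defines a crepant partial resolution on which all crepant divisors appear. An ample class $\lambda$ on it therefore lies in the interior of the movable cone. The octahedron has exactly three triangulations, one for each diagonal, and all are regular. So $\lambda$ lies in the nef cones of exactly three terminalizations. But the number of chambers of a hyperplane arrangement adjacent to a given point is either one or even. \qed

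\section{Counting resolutions}\label{sec:counting}

\subsection{The proof of Theorem \ref{thm:count}} Let $\Amp_x(Y_k)$ be the cone of classes that are ample on $\rho_k^{-1}(x)$. By Theorem \ref{thm:main} (1), it equals $r_k^{-1}(F)$ for a face $F$ of $\mc{D}_C$. Since it is open and non-empty, a hyperplane of $\mc{D}_C$ contains $F$ exactly when it contains the image of $r_k$. Hence $\Amp_x(Y_k)$ is a chamber of $\mc{A}_x$. We claim that
\begin{equation}\label{eq:chambers}
\mf{c}_{\R} \smallsetminus \mc{D} = \bigsqcup_{w \in W, \ k \in K} w \Amp(Y_k).
\end{equation}
The union is disjoint because the ample cones are disjoint and lie in the interior of the dominant cone. No hyperplane of $\mc{A}_x$ meets $\Amp(Y_k) \subset \Amp_x(Y_k)$, and $\mc{A}_x$ is $W$-stable. This gives one inclusion. Conversely, let $\lambda$ lie outside the right hand side. By Lemma \ref{lem:dominant}, after applying an element of $W$ we may assume that $\lambda$ is nef but not ample on some $Y_k$. Then $\lambda$ vanishes on a curve in some fibre $\rho_k^{-1}(x)$. It lies on the boundary of $\Amp_x(Y_k)$, and so in $\mc{D}$. This proves (\ref{eq:chambers}).

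It follows that every hyperplane in (\ref{eq:D}) is spanned by a facet of one of the finitely many rational polyhedral cones $w \Nef(Y_k)$. So $\mc{D}$ is a finite rational arrangement, with $|W| \cdot |K|$ real chambers. We conclude as in \cite[Section 4.1]{Bel}: by the theorems of Zaslavsky and Orlik--Solomon \cite{OT}, the number of chambers equals $\dim H^*(\mf{c} \smallsetminus \mc{D};\C)$. \qed

\begin{remark}\label{rem:cone}
If $\Cs$ contracts $X$ to a point $o$, then $\Amp_o(Y_k) = \Amp(Y_k)$, and only $x = o$ is needed in (\ref{eq:D}). Thus, for $V \git \Gamma$, the arrangement $\mc{D}$ is pulled back from the discriminant of the single cone $f^{-1}(0)$. For finite $\Gamma$ this cone is $V/\Gamma$, and $\mc{D}$ is the Calogero--Moser discriminant by \cite[Theorem 1.4]{Bel}.
\end{remark}

\subsection{The proof of Theorem \ref{thm:abstract}} An automorphism $\sigma$ of $X$ sends the terminalization $\rho_k$ to $\sigma \circ \rho_k$, and it fixes $\rho_k$ exactly when it lifts to $Y_k$. It acts on $\mf{c}_{\R}$, permuting the cones $\Amp(Y_k)$ in the same way, and permuting the reflections $s_E$. It preserves the lattice generated by the groups $\Pic(Y_k)$. So it permutes the primitive generators of the extremal rays of the nef cones, which form a finite spanning set. Hence $A$ is finite.

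(1) By (\ref{eq:chambers}), the chamber $w \Amp(Y_k)$ is $G$-stable if and only if $w \in W^G$ and $G$ lifts to $Y_k$. By averaging over the image of $G$ in $A$, a chamber is $G$-stable if and only if it meets $\mf{c}_{\R}^G$. The non-empty intersections are convex, so they are the components of $\mf{c}_{\R}^G \smallsetminus \mc{D}$. There are $\dim H^*(\mf{c}^G \smallsetminus \mc{D};\C)$ of these. This includes the case $\mf{c}^G \subset \mc{D}$, where both numbers are zero.

(2) Since $X = \Spec H^0(Y_k,\mc{O})$, an isomorphism $Y_k \simeq Y_l$ covers an automorphism of $X$. So the isomorphism classes are the $A$-orbits on $K$. Now apply (1) and Burnside's lemma.

(3) As $X$ is $\Q$-factorial, the exceptional divisors form a basis of $\mf{c}$. By Ito and Reid \cite{IR}, they correspond to the conjugacy classes of elements of age one, that is, of symplectic reflections. The divisor attached to $s$ is given by the monomial valuation with weights $a$ and $1-a$ on coordinates transverse to $V^s$ with eigenvalues $e^{2\pi i a}$ and $e^{-2\pi i a}$, where $0 < a < 1$. Any local holomorphic eigenfunction with eigenvalue $e^{2\pi i a}$ has weight at least $a$, and similarly for $1-a$. So the valuation does not depend on the choice of local coordinates linearizing $s$.

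Let $Y_k \simeq Y_l$ be a biholomorphism, where possibly $k = l$. It induces a biholomorphism of $X$, which is the Remmert reduction of both. The free locus in $V$ is the universal cover of $X^{\reg}$, and its complement has codimension at least two. So this map lifts to a biholomorphism $\psi$ of $V$ normalizing $\Gamma$. The point $\psi(0)$ is fixed by $\Gamma$. Hence the derivative $d_0 \psi$ lies in $N_{GL(V)}(\Gamma)$, and induces the same automorphism of $\Gamma$ as $\psi$. By the previous paragraph, the two maps permute the exceptional divisors in the same way. This proves the description of $A$. Finally, a biholomorphism preserves intersection numbers with compact curves, so this permutation takes $\Amp(Y_k)$ to $\Amp(Y_l)$. Thus $d_0 \psi$ induces an algebraic isomorphism $Y_k \simeq Y_l$. \qed

\subsection{Wreath products} We now prove Proposition \ref{prop:wreath}. Let $\Gamma = G^n \rtimes \mf{S}_n$, and put $a = n-1$. By \cite[Section 4.2]{Bel} and \cite{BC}, we have $\mf{c} = \C \oplus \h$ and $W = \Z_2 \times W_G$. The arrangement $\mc{D}$ is the cone over the extended Catalan arrangement
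$$
\{ \alpha(x) = j \}, \qquad \alpha \text{ a root of } W_G, \quad j \in \Z, \ |j| \le a,
$$
and all terminalizations are smooth.

There are two leaves of codimension two. Their stabilizers are $G$ and $\Z_2$, and they are the images of $n$ and $|G| \binom{n}{2}$ subspaces of $V$ respectively. So $A$ can exchange them only if $(G,n) = (\Z_2,2)$. In that case $\Gamma$ is the Weyl group of type $B_2$, and its normalizer does exchange the two classes of reflections. It reverses the two-dimensional dominant cone, and so exchanges the two resolutions. In all other cases $A \subset A_G$. Equality holds, because the normalizer of $G$ in $SL_2(\C)$ induces every diagram automorphism.

By Theorem \ref{thm:abstract}, it remains to count the dominant regions of the restriction of the Catalan arrangement to $\h^{\sigma}$. Unless $\sigma \neq 1$ and the type is $A_{2r}$, the restricted roots form a reduced root system with Weyl group $W_G^{\sigma}$ and Coxeter number $h$, and $h_{\sigma} = ah$. The number of dominant regions is then $\prod_i (ah + d_i^{\sigma})/d_i^{\sigma}$ by \cite{At2}.

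In the remaining case $h = 2r+1$, and the restricted roots are $\pm x_i$, $\pm 2x_i$ and $\pm x_i \pm x_j$. We use the finite field method \cite{At1}. For a large prime $q$, the $W_G^{\sigma}$-orbits on the complement of the arrangement in $\mathbb{F}_q^r$ are free. They are represented by the integer sequences with
$$
x_1 > a, \qquad x_{i+1} - x_i > a, \qquad 2x_r < q - a.
$$
There are $\binom{(q - 1 - h_{\sigma})/2}{r}$ such sequences. Setting $q = -1$ and taking the absolute value gives $\prod_{i=1}^r (h_{\sigma} + 2i)/2i$ dominant regions. The degrees of $W_G^{\sigma}$ are $2, 4, \dots, 2r$, so this is the required product. \qed

\subsection{Exceptional groups} For $G_4$, there are two classes of symplectic reflections and two resolutions \cite[Section 4.3]{Bel}. Inverting the two standard generators defines an automorphism of $G_4$ that exchanges the reflection representation with its dual. It is therefore induced by $N_{GL(V)}(G_4)$, and it exchanges the two classes. As for $B_2$, the two resolutions are isomorphic varieties.

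The group $Q_8 \times_{\Z_2} D_8$ is the preimage in $\mathrm{Sp}_4 = \mathrm{Spin}_5$ of the diagonal subgroup of $SO_5$, so $A = \mf{S}_5$. By \cite[Section 4.3]{Bel}, the resolutions are the $81$ chambers cut out of the positive orthant by the hyperplanes $c_1 \pm \dots \pm c_5 = 0$. Attach to a chamber the graph of pairs $\{i,j\}$ for which $c_i + c_j$ exceeds half the sum of the coordinates. The points
\begin{gather*}
(1,1,1,1,1), \quad (2,2,1,1,1), \quad (3,2,2,1,1), \\
(4,2,2,2,1), \quad (3,1,1,1,1), \quad (3,3,3,1,1)
\end{gather*}
give stars with $0, \dots, 4$ edges and a triangle. The point $(5,1,1,1,1)$ lies in a further orbit, since one coordinate exceeds the sum of the others. These seven orbits contain at least $1, 10, 30, 20, 5, 10$ and $5$ chambers, for a total of $81$. So there are exactly seven isomorphism classes. The resolutions themselves were constructed in \cite{DW}.

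\subsection{Polyhedral groups} Let $H \subset SO_3(\C)$ be finite, and let $\Gamma = SL_2(\C) \times H$ act on $V = \C^2 \otimes \C^3$. Then $V \git \Gamma = \C^3/H$, and $f$ is the invariant quadratic form. The crepant resolutions for cyclic, dihedral and tetrahedral $H$ were determined in \cite{NS}. We treat the octahedral and icosahedral groups.

The special fibre is the Du Val singularity of type $E_7$, respectively $E_8$. A general fibre has singularities of type $A_1 + A_2 + A_3$, respectively $A_1 + A_2 + A_4$. Every rotation axis is reversed by an element of $H$, so monodromy reverses each chain. Hence $|W| = 2 \cdot 2 \cdot 8 = 32$ in both cases. By (\ref{eq:theta}), the map $r_k$ identifies $\mf{c}_{\R}$ with the subspace, in the span of these chains, that is fixed by the reversals. The lattice spanned by the chains has no proper even overlattice. It follows that this subspace contains exactly four pairs of roots, which are orthogonal and span it.

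Extend these four roots to an orthogonal basis of roots. The other roots are the half-sums, with arbitrary signs, over certain four-element subsets of the basis. These subsets are the complements of lines in the Fano plane for $E_7$, and the affine planes in $\mathbb{F}_2^3$ for $E_8$. Our four roots do not form such a subset. By Remark \ref{rem:cone}, $\mc{D}$ is therefore defined by the coordinates $x_1, \dots, x_4$ together with
$$
\begin{array}{lll}
x_i \pm x_j, \quad x_i \pm x_j \pm x_4 & (i < j \le 3) & \text{in the octahedral case,} \\[2pt]
x_i \pm x_j, \quad x_i \pm x_j \pm x_l & (i,j,l \text{ distinct}) & \text{in the icosahedral case.}
\end{array}
$$
The first arrangement contains the Coxeter arrangement of type $B_3 \times A_1$. Comparing $x_4 > 0$ with the six numbers $x_i \pm x_j$, for $x_1 > x_2 > x_3 > 0$, gives ten regions. So there are $960$ chambers, and $960/32 = 30$ terminalizations. The second contains the arrangement of type $B_4$. The cone $x_1 > \dots > x_4 > 0$ has three regions with $x_2 > x_3 + x_4$ and four with $x_2 < x_3 + x_4$. So there are $2688$ chambers, and $2688/32 = 84$ terminalizations.

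\end{document}
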